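\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ver}{\mathrm{Ver}_p}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\x}{\otimes}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\small{\bf FINITE DIMENSIONAL REPRESENTATIONS OF THE SUPER YANGIAN\\
AND ITS VERLINDE ANALOGUES IN ODD CHARACTERISTIC}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite dimensional irreducible representations of the super Yangian
$Y(gl(M|N))$ are classified over an algebraically closed field of any odd
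characteristic $p$, for all $M$, $N$ and with no condition on the central
character. More generally, this is done for the Yangian $Y(X)$ of an arbitrary
object $X$ of the Verlinde category $\Ver$. Up to tensoring with a simple
object, an irrep is specified by a scalar series, a matrix polynomial, and
rectangular semistandard tableaux whose shapes are read off from the invariant
factors of that polynomial.\\

\noindent
{\bf Mathematics subject classifications (2020)}: 17B37, 17B50, 18M20\\
{\bf Running title}: Representations of $Y(X)$
\end{abstract}

\section{Introduction}

Zhang \cite{Zhang} classified the finite dimensional irreducible representations
(irreps) of Nazarov's super Yangian $Y(gl(M|N))$ \cite{Nazarov} over the complex
numbers. Each of them has a highest weight $(\lambda_1(u),\dots,\lambda_{M+N}(u))$.
The weights which occur are those for which $\lambda_M/\lambda_{M+1}$ is rational
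and the other ratios $\lambda_a/\lambda_{a+1}$ have the form
$P_a(u\pm1)/P_a(u)$. Our purpose is to extend this classification to every odd
characteristic $p$, and from super vector spaces to all objects of the Verlinde
category $\Ver$.

Over the complex numbers the theory now covers other parity sequences
\cite{Molev}, shifted super Yangians \cite{LP}, and the characters of the related
$W$-superalgebras \cite{CW}. In characteristic $p$ the centres of Yangians and
super Yangians were described in \cite{BT,CH}. Apart from results for weights
which are small compared with $p$ \cite{Kalinov}, the classifications in the
literature concern restricted quotients. They treat $Y(gl(2))$ \cite{CHT},
Yangians of classical Lie algebras \cite{CHH}, and, in the super case, only
$Y(gl(1|1))$ and its shifted truncations \cite{CHW}.

In characteristic zero every symmetric tensor category of moderate growth has a
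fibre functor to super vector spaces. For Frobenius exact categories in
characteristic $p$ the corresponding target is $\Ver$ \cite{CEO}, which is
strictly larger when $p\ge5$. The full counterpart of Zhang's problem is
therefore to classify the irreps of the Yangian $Y(X)$ of any object $X$ of
$\Ver$. The groups $GL(X)$ were studied in \cite{Venkatesh,Utiralova}, but we
know of no earlier work on $Y(X)$. The highest weight method does not suffice
here. An irrep need not have a maximal vector, and when $X$ is simple but not
invertible there is no triangular decomposition at all.

Section 2 defines $Y(X)$ and attaches to each irrep a matrix polynomial, its
$p$-character. Section 3 contains the classification. We first treat a simple
object $X$ of dimension $k$, where the Drinfeld polynomials are replaced by
tableaux with $k$ rows and entries at most $p$. We then treat diagonal
$p$-characters by highest weight theory. Finally we reduce every $p$-character to
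its Smith normal form by tensoring with suitable modules. The main result is
Theorem \ref{main}. Section 4 spells it out for $Y(gl(M|N))$. We do not treat
$p=2$, and we do not compute the dimensions of the irreps.

Several of the tools are adapted from earlier work. Lemma \ref{qdet} is a form of
the quantum Liouville formula \cite{Nazarov}. For vector spaces the entries of the
$p$-character are the central elements of \cite{BT}, and our construction of them
uses the Koszul homology studied by Etingof \cite{Etingof}. The functor $D$ of
subsection 3.1 is modelled on the translation functors of \cite{BK} and on
Drinfeld's functor \cite{Drinfeld}. Lemma \ref{eps} follows the pattern of
\cite{GV,Kleshchev}, and the labels are string parameters as in
\cite{Littelmann}. Rectangular tableaux also label irreps in characteristic zero
\cite{BK,CDFL}. Subsection 3.2 follows \cite{Zhang} and \cite{HN}, and uses
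degenerate $L$-operators like those of \cite{BFLMS}.

\section{Structure of $Y(X)$}
\subsection{Definition}

Let $F$ be an algebraically closed field of characteristic $p>2$, and put
$z=u^p-u$. The category $\Ver$ is the semisimplification of the category of
$F[\mathbb Z/p]$-modules. We use the following facts \cite{Ostrik,Etingof}.

The simple objects are $L_1=\one,L_2,\dots,L_{p-1}$. They are self dual,
$\dim L_k=k\ne0$ in $F$, and $L_2\x L_k=L_{k-1}\oplus L_{k+1}$, where $L_0=L_p=0$.
The object $\Pi=L_{p-1}$ is the odd line, and $\Pi\x L_k=L_{p-k}$. The objects
$\one$, $\Pi$ generate the category of super vector spaces, and the $L_k$ with $k$
odd span a tensor subcategory $\Ver^+$. ``Up to parity'' means up to tensoring
with $\Pi$.

For $V=L_k$ the objects $\Lambda^kV$ and $\Sym^{p-k}V$ are invertible, and the
products $\Lambda^{k-1}V\x V\to\Lambda^kV$ and $\Sym^{p-k-1}V\x V\to\Sym^{p-k}V$
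are perfect pairings. Also $\Lambda^sV=0$ for $k<s<p$, and if $k\ge2$ then
$\Sym^sV=0$ for $s>p-k$. Hence the symmetric algebra of an object without trivial
summands has finite length.

Fix $X=V_1\oplus\dots\oplus V_r$ with $V_i=L_{k_i}$, and let $P$ be the symmetry
of $X\x X$. The algebra $\E=\End(X)$ is a product of matrix algebras over $F$, one
for each isotypic component. A {\em finite dimensional $Y(X)$-module} is an object
$W$ of $\Ver$ with a series $T(u)\in1+u^{-1}\End(X\x W)[[u^{-1}]]$ such that
\begin{equation}\label{RTT}
(u-v+P_{12})\,T_1(u)T_2(v)=T_2(v)T_1(u)\,(u-v+P_{12}).
\end{equation}
Single subscripts label copies of $X$. An endomorphism of $X\x W$ is the same as a
morphism $\g\x W\to W$, where $\g=X^*\x X$. So these are the modules over an
ind-algebra $Y(X)$ generated by copies of $\g$. For $X=F^{M|N}$ this algebra is
$Y(gl(M|N))$, and (\ref{RTT}) is equivalent to the defining relation in
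\cite{Zhang}.

A {\em polynomial module} is a pair $(W,T(u))$ satisfying (\ref{RTT}) in which
$T(u)$ is any polynomial. It is {\em monic} if the leading coefficient is $1$.
Polynomial modules of degree at most $\ell$ are the modules over an algebra
$A_\ell$ generated by $\ell+1$ copies of $\g$. Tensor products are defined by
$T_{W\x W'}=T_WT_{W'}$. Basic examples are the vector module $(X,u+P)$, the modules
$J_a=(\one,u+a)$ for $a\in F$, and the objects $Z$ of $\Ver$ with $T=1$. The last
two kinds commute with all modules under $\x$. We write
$T_{ij}(u):V_j\x W\to V_i\x W$ for the blocks of $T(u)$. If $k_i=k_j$, then
$T_{ij}(u)$ satisfies (\ref{RTT}) for the object $L_{k_i}$.

\begin{lemma}\label{rational}
1). On an irreducible finite dimensional $Y(X)$-module one has, uniquely,
$T(u)=f(u)u^{-\ell}T^0(u)$, where $f\in1+u^{-1}F[[u^{-1}]]$ and $T^0$ is a monic
polynomial of degree $\ell$ divisible by no $u+a$.\\
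2). On an irreducible polynomial module the leading coefficient of $T(u)$ lies in
$\E\x1$.
\end{lemma}

\pf 1). Consider the equation
\[
(u-v+P_{12})T_1(u)\Phi_2=\Phi_2T_1(u)(u-v+P_{12})
\]
for an unknown $\Phi$. Taken coefficientwise in $u$, it is a linear system over
$F(v)$. Let $\Phi^0$ be the leading coefficient of a nonzero solution which is
polynomial in $v$. The top power of $v$ shows that $\Phi^0_2$ commutes with
$T_1(u)$. Now divide by $u-v$ and take the coefficient of $u^{-2}$. Its top power
of $v$ shows that $\Phi^0_2$ commutes with $P_{12}$, that is,
$\Phi^0_1=\Phi^0_2$. Taking the partial trace over $V_1$ and dividing by $k_1$
gives $\Phi^0=1\x\varphi$. Here $\varphi$ is a module endomorphism, hence a scalar.

The leading coefficients of the polynomial solutions span a space whose dimension
equals that of the solution space over $F(v)$. So the latter is at most one. Since
$T(v)$ is a solution over $F((v^{-1}))$, the claim follows.

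2). The top power of $u$ in (\ref{RTT}) shows that the leading coefficient is
central. Let $\g'$ be the sum of the nontrivial simple summands of $\g$. The part
$\g'\x W\to W$ of the leading coefficient is then a module map, and its $n$-th
iterate factors through $\Sym^n\g'$. So it is nilpotent, its image is a proper
submodule, and it vanishes. The trivial summands of $\g$ act by scalars.\qed

\subsection{Quantum determinants}

For a polynomial module put $\bT_n(u)=T_1(u)T_2(u-1)\cdots T_n(u-n+1)$. By
(\ref{RTT}) with $v=u-1$, this operator preserves the kernel of each
$1+P_{i,i+1}$. It therefore induces operators $\Lambda^nT(u)$ and $\Sym^nT(u)$ on
the subobject $\Lambda^nX$ and the quotient $\Sym^nX$ of $X^{\x n}$, each tensored
with $W$. Let $\bR_n$ be $\bT_n$ for the vector module, placed in a copy of $X$
labelled $0$. Then
\begin{equation}\label{fuse}
\bT_n^{W\x W'}=\bT_n^W\,\bT_n^{W'},\qquad
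\bR_n(u-v)\bT_n(u)T_0(v)=T_0(v)\bT_n(u)\bR_n(u-v).
\end{equation}

In the rest of this subsection $X=V=L_k$. There are two quantum determinants,
\[
q(u)=\Lambda^kT(u),\qquad q'(u)=\Sym^{p-k}T(u),
\]
both in $\End(W)[u]$. They are multiplicative on tensor products. On the vector
module they are nonzero scalars, because $V$ is simple. So by (\ref{fuse}) they are
central. Let $t$ denote transposition in the factor $V$, and put $Q=P^t$, so that
$Q^2=kQ$.

\begin{lemma}\label{qdet}
Let $W$ be irreducible and monic of degree $\ell$. Then $q(u)T(u)^{-1}$ is a
polynomial,
\begin{equation}\label{liouville}
(T(u)^{-1})^t\;T(u-k)^t=q(u-1)/q(u),
\end{equation}
and $q(u)q'(u-k)$ is a monic polynomial of degree $\ell$ in $z$. For
$W=(V,u+a+P)$ this polynomial is $z+a^p-a$, and $q(u)$ is obtained from the
determinant $\prod_{s=0}^{k-1}(u+a-s)$ of $J_a$ on replacing the factor $u+a$ by
$u+a+1$.
\end{lemma}

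\pf By the perfect pairings, $B(u)=\Lambda^{k-1}T(u)$ and
$B'(u)=\Sym^{p-k-1}T(u)$ are operators on $V^*\x W$. The embeddings of
$\Lambda^kV$ in $V\x\Lambda^{k-1}V$ and in $\Lambda^{k-1}V\x V$ give
\[
T(u)B(u-1)^t=q(u)=B(u)T(u-k+1)^t .
\]
This proves the first two assertions. In the same way the two surjections onto
$\Sym^{p-k}V$ give
\[
T(u)^tB'(u-1)=q'(u)=B'(u)^tT(u+k+1),
\]
whence $T(u-k)^t(T(u)^{-1})^t=q'(u-k)/q'(u-k-1)$. Comparison with
(\ref{liouville}) shows that $q(u)q'(u-k)$ is invariant under $u\mapsto u-1$. It is
monic of degree $p\ell$ in $u$, so it is monic of degree $\ell$ in $z$.

For $T=w+P$ with $w=u+a$, the left side of (\ref{liouville}) is
\[
\frac{(w-Q)(w-k+Q)}{w^2-1}=\frac{w(w-k)}{w^2-1}.
\]
A monic polynomial $q$ of degree $k<p$ is determined by $q(u-1)/q(u)$. This gives
the stated $q$. The only monic linear polynomial in $z$ which it divides is
$z+a^p-a$.\qed

\subsection{The $p$-character}

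Return to general $X$. If $k_i=k_j=k$, let $S_{ij}(u)$ be $q(u)q'(u-k)$ computed
from the block $T_{ij}(u)$. Otherwise let $S_{ij}(u)=0$. We call
$S(u)=(S_{ij}(u))$ the {\em $p$-character}.

\begin{theorem}\label{pchar}
1). $S_{W\x W'}=S_WS_{W'}$, and the coefficients of the $S_{ij}(u)$ are central in
$A_\ell$.\\
2). On an irreducible polynomial module $S\in\E[z]$. If $T(u)$ has leading term
$(C_{ij})u^\ell$, then $S$ has leading term $(C_{ij}^p)z^\ell$.\\
3). $A_\ell$ is spanned by the products of its generators taken in any fixed order
of the blocks $T_{ij}$. It is a finite module over the subalgebra generated by the
coefficients of the $S_{ij}(u)$.
\end{theorem}

\pf 1). Fix $k$. We show that $\bT_p(u)$ induces the block of $S(u)$ belonging to
$L_k$ on a subquotient of $X^{\x p}$, independent of $W$, of the form
\[
H_k=\bigoplus_{k_i=k}\Lambda^kV_i\x\Sym^{p-k}V_i .
\]

Let $2\le k\le p-2$. Then $\bT_p(u)$ acts on the Koszul complex
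\[
\Lambda^{k+1}X\x\Sym^{p-k-1}X\to\Lambda^kX\x\Sym^{p-k}X\to
\Lambda^{k-1}X\x\Sym^{p-k+1}X ,
\]
which splits according to the degrees in $V_1,\dots,V_r$. If some $V_i$ has degree
$n$ with $0<n<p$, the de Rham differential in $V_i$ is a homotopy between $n$ and
$0$, so that summand is exact in the middle. In the remaining summands,
$\Lambda^sV_i\x\Sym^{p-s}V_i$ vanishes for $0<s<p$ unless $s=k_i$. So the middle
homology is $H_k$, and the induced operator has the entries $S_{ij}(u)$.

Let $k=1$, and regard $H_1$ as a subobject of $\Sym^pX$. For $V_j=\one$ let
$c(u):W\to X\x W$ be the $j$-th column of $T(u)$. Then
\[
(u-v+P)c_1(u)c_2(v)=(u-v+1)c_2(v)c_1(u).
\]
Hence the $c(u)$ commute with one another after projection to $\Sym X$, and
$c_1(u-p+1)\cdots c_{p-1}(u-1)c_p(u)$ takes values in the symmetric tensors. The
image of the symmetric tensors in $\Sym^pX$ lies in $H_1$, because $p$ divides the
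mixed multinomial coefficients and $\Sym^pL_s=0$ for $s\ge2$. So $H_1$ is stable
under $\bT_p(u)$. The case $k=p-1$ reduces to this one on replacing $X$ by
$\Pi\x X$ and $T(u)$ by $T(-u)$.

Multiplicativity now follows from (\ref{fuse}). So does centrality, once we know
that $S$ is a nonzero scalar on the vector module. There the product of two
copies of $T_{ij}$ vanishes for $i\ne j$, so $S_{ij}=0$. Under $T_{ii}$ the module
is the sum of $(V_i,u+P)$ and a module with $T=u$. So $S_{ii}=z$ by Lemma
\ref{qdet}.

2). The scalar $S_{ij}(u)$ may be computed on an irreducible submodule for the
block $T_{ij}$. By Lemma \ref{rational} the block is there a scalar multiple,
possibly zero, of a monic polynomial. So $S_{ij}\in F[z]$ by Lemma \ref{qdet}. The
leading term is clear from the definition.

3). Give the coefficient of $u^m$ in $T(u)$ the degree $\ell+1-m$. By (\ref{RTT})
the associated graded algebra is commutative, which proves the first assertion. In
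this algebra the copies of $\g'$ generate a subalgebra of finite length and a
nilpotent ideal. Modulo that ideal $T_{ij}(u)$ is a scalar polynomial
$\sum_m t_{ij}^{(m)}u^m$, and the symbol of the coefficient of $u^{pm}$ in
$S_{ij}(u)$ is $(t_{ij}^{(m)})^p$. Finiteness follows.\qed

For $S\in\E[z]$ of degree $\ell$, let $A(S)$ be the quotient of $A_\ell$ in which
the $p$-character equals $S$. It has finite length, and its irreps are all the
irreducible polynomial modules with $p$-character $S$.

\section{Finite Dimensional Irreps}
\subsection{The Yangian of a simple object}

In this subsection $X=V=L_k$, and all modules are monic. Fix a totally ordered set
$\Gamma$ of representatives for $F/\Fp$. A {\em $k$-tableau} is a family
$\tau=(\tau_c)_{c\in\Gamma}$, almost all empty, in which $\tau_c$ is a semistandard
tableau with $k$ rows of a common length $\ell_c$ and entries in $\{1,\dots,p\}$.
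An entry $i$ of $\tau_c$ stands for $c+i\in F$. Put
\[
d(\tau)=\prod_{c\in\Gamma}(z+c^p-c)^{\ell_c}.
\]
Every monic polynomial in $z$ has this form for unique $\ell_c$. Tableaux are
multiplied by merging corresponding rows. Let $I_a$ be the single column whose
entries stand for $a,a-1,\dots,a-k+1$.

\begin{theorem}\label{simple}
There are modules $L(\tau)$, indexed by the $k$-tableaux, such that the modules
$L_j\x L(\tau)$ with $1\le j\le p-1$ and $d(\tau)=d$ form a complete list, without
repetition, of the irreps with $p$-character $d$. Each $L(\tau)$ is a composition
factor of a tensor product of modules of degree one, and
$J_a\x L(\tau)\cong L(I_a\tau)$ up to parity.
\end{theorem}

The proof requires three lemmas. For an irrep with $p$-character
$d=\prod_c(z+c^p-c)^{\ell_c}$, write $q(u)=\prod_{a\in F}(u+a)^{m_a}$ and call
$(m_a)$ its {\em weight}. Since $q$ divides $d$,
\begin{equation}\label{bound}
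0\le m_a\le\ell_c\qquad(a\in c+\Fp).
\end{equation}

For any module $W$ define
\[
DW=(V\x W)[x]\,/\,T_1(-x)(V\x W)[x].
\]
By (\ref{RTT}), $T_1(-x)$ intertwines the actions $T_0(u)(1+P_{01}/(u+x))$ and
$(1+P_{01}/(u+x))T_0(u)$ on $(V\x W)[x]$. So the second action descends to $DW$.
As $P_{01}T_0(-x)=T_1(-x)P_{01}$, it is given there by
\begin{equation}\label{Daction}
T_0(u)+P_{01}\,\frac{T_0(u)-T_0(-x)}{u+x}.
\end{equation}
Thus $DW$ is monic, of the same degree $\ell$ as $W$. Its underlying object is
$(V\x W)^{\oplus\ell}$, so $D$ is exact. Let $D_aW$ be the generalized eigenspace
of $x$ with eigenvalue $a$. It is nonzero exactly when $T(-a)$ is not invertible.
Let $\partial_a$ be the operator induced by $D_a$ on the rational Grothendieck ring
$K$ of monic modules.

\begin{lemma}\label{D}
1). Each $\partial_a$ is a derivation of $K$, and commutes with the $[L_j]$.\\
2). $D_a$ preserves the $p$-character, lowers $m_a$ by one, and raises $m_{a+1}$ by
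one.\\
3). All composition multiplicities in $D_a^nW$ are divisible by $n!$. Moreover
$[\partial_a,\partial_b]=0$ if $a-b\ne\pm1$, and
$[\partial_a,[\partial_a,\partial_b]]=0$ if $a-b=\pm1$.
\end{lemma}

\pf 1). The factorization $T_{W\x W'}(-x)=T_W(-x)T_{W'}(-x)$ gives an exact
sequence of modules, compatible with $x$,
\[
0\to W\x DW'\to D(W\x W')\to DW\x W'\to0 .
\]

2). If $W'$ is a composition factor of $D_aW$, then $J_a\x W'$ is a subquotient of
$(V,u+a+P)\x W$. Apply Lemma \ref{qdet}.

3). The degenerate affine Hecke algebra $\mathcal H_n$ acts on the induced module
$V^{\x n}[x_1,\dots,x_n]$ by the $x_i$ and by
\[
s_i=P_{i,i+1}\sigma_i+\frac{1-\sigma_i}{x_{i+1}-x_i},
\]
where $\sigma_i$ exchanges $x_i$ and $x_{i+1}$. We claim that this action descends
to an action on $D^nW$ by module endomorphisms. By naturality it suffices to take
$n=2$.

The Yang--Baxter equation says that $(1+P_{12}/(x_1-x_2))P_{12}\sigma_1$ commutes
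with $(1+P_{02}/(u+x_2))(1+P_{01}/(u+x_1))$. The operator $s_1$ differs from the
former by the scalar $1/(x_1-x_2)$, so it commutes with the Yangian action. Next,
$D^2W$ is the quotient of $(V^{\x2}\x W)[x_1,x_2]$ by the images of $T_1(-x_1)$ and
of
\[
T'=T_2(-x_2)+P_{12}\frac{T_2(-x_2)-T_2(-x_1)}{x_1-x_2}.
\]
Direct calculation gives
\[
s_1T_1(-x_1)=T'P_{12}\sigma_1+T_1(-x_1)\frac{1-\sigma_1}{x_2-x_1}.
\]
So the sum of the two images is $N+s_1N$, where $N$ is the first image. This is
stable under $s_1$, which proves the claim.

The multiplicity spaces in the socle filtration of $D^nW$ are thus
$\mathcal H_n$-modules. Hence the multiplicity of a given irrep in
$D_{a_n}\cdots D_{a_1}W$ is the dimension of the generalized eigenspace
$\mathcal M_{a_1\dots a_n}$ of $x_1,\dots,x_n$ in a finite dimensional
$\mathcal H_n$-module $\mathcal M$. The assertions now follow from these known
properties of such modules \cite{GV,Kleshchev}: $n!$ divides
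$\dim\mathcal M_{a\dots a}$; $\dim\mathcal M_{ab}=\dim\mathcal M_{ba}$ for
$a-b\ne\pm1$; and $\dim\mathcal M_{aab}+\dim\mathcal M_{baa}=2\dim\mathcal M_{aba}$
for $a-b=\pm1$.\qed

For $W\ne0$ let $\varepsilon_a(W)$ be the largest $n$ with $D_a^nW\ne0$. It is
finite by (\ref{bound}).

\begin{lemma}\label{eps}
Let $W$ be irreducible and $\varepsilon=\varepsilon_a(W)$. Then
$\partial_a^\varepsilon[W]=\varepsilon!\,[W^0]$ for an irrep $W^0$, and $W$ is
determined by $\varepsilon$ and $W^0$.
\end{lemma}

\pf Put $J=J_{a+k}$, and let $U=(V^*,u+a+k-Q)$ be the evaluation module of $V^*$.
On $DU=V\x V^*$ we have $x=a+k-Q$. The operator $Q$ is $k$ on the unit summand and
zero on its complement, so (\ref{Daction}) gives $D_aU=J$. Also $D_aJ=0$.

Suppose $\varepsilon>0$, and choose an irreducible quotient $W'$ of
$DW/(x-a)DW$. Let $\iota:W\to V^*\x W'$ be adjoint to the surjection
$V\x W\to W'$. That the surjection is a module map says
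\[
\Big(1+\frac Q{u+a}\Big)\,\iota\,T_W(u)=T_{W'}(u)\,\iota .
\]
Since $(1+Q/w)^{-1}=1-Q/(w+k)$, the map $\iota$ is a module embedding
$J\x W\to U\x W'$. By the Leibniz rule $\varepsilon\le1+\varepsilon_a(W')$. As $W'$
is a quotient of $D_aW$, equality holds.

Repeating this step, we obtain an irrep $W^0$ with $D_aW^0=0$ and an embedding of
$J^{\x\varepsilon}\x W$ in $U^{\x\varepsilon}\x W^0$. Now
\[
\partial_a^\varepsilon([U]^\varepsilon[W^0])=\varepsilon!\,[J]^\varepsilon[W^0].
\]
Hence $\partial_a^\varepsilon[W]=n[W^0]$ with $0<n\le\varepsilon!$, and
$n=\varepsilon!$ by Lemma \ref{D}. A second irrep with the same $\varepsilon$ and
$W^0$ would give a second composition factor of $U^{\x\varepsilon}\x W^0$, and so
would contribute another $\varepsilon!$ to the displayed multiplicity. This is
impossible.\qed

Call an irrep a {\em vacuum} if it is killed by $D_a$ for all $a\notin\Gamma$.

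\begin{lemma}\label{vacuum}
The vacua with $p$-character $d$ are the $p-1$ modules
$L_j\x\bigotimes_cJ_c^{\x\ell_c}$.
\end{lemma}

\pf On a vacuum, $T(-a)$ is invertible for $a\notin\Gamma$. Therefore every linear
factor of $q(u)$ is $u+c-s$ with $c\in\Gamma$ and $0\le s<k$, and every linear
factor of $q'(u-k)$ is $u+c-s$ with $k\le s<p$. Their product is $d$, so
$m_c=\ell_c$. By Lemma \ref{qdet} the only poles of $T(u)^{-1}$ are the points
$-c$, of orders at most $\ell_c$. Thus $\prod_c(u+c)^{\ell_c}\,T(u)^{-1}$ is a
polynomial. It equals $1$ at infinity, since $\sum_c\ell_c$ is the degree of $T$. So
$T(u)=\prod_c(u+c)^{\ell_c}$. The converse is clear.\qed

\noindent{\em Proof of Theorem \ref{simple}}: Let $K(d)\subset K$ be spanned by the
irreps with $p$-character $d$, and let $n(d)$ be the number of tableaux with
$d(\tau)=d$.

{\em Upper bound.} By Lemma \ref{D}, the operators $\partial_{c+i}$ with
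$c\in\Gamma$, $\ell_c>0$ and $1\le i<p$ define an action on $K(d)$ of the algebra
$U(\mathfrak n)$. Here $\mathfrak n$ is the positive nilpotent subalgebra of a sum
of copies of $sl_p(\mathbb Q)$, and we denote its Chevalley generators by
$e_{c+i}$. Each generator raises $\sum_{c}\sum_{i=1}^p i\,m_{c+i}$ by one, so by
(\ref{bound}) all sufficiently long words act as zero.

A vector killed by $\mathfrak n$ is a combination of vacua. Indeed, suppose that it
involves an irrep not killed by some $\partial_a$, $a\notin\Gamma$. Let
$\varepsilon>0$ be the largest value of $\varepsilon_a$ on the irreps involved. By
Lemma \ref{eps}, $\partial_a^\varepsilon$ does not kill the vector.

For $y\in K(d)$ and $e\in U(\mathfrak n)$, let $\chi_y(e)$ be the component of
$ey$ in the span of the vacua. By the last two paragraphs $y\mapsto\chi_y$ is
injective. A vacuum has $m_{c+i}=0$ for $1\le i\le p-k$, and $m_{c+i}=\ell_c$ for
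$p-k<i\le p$. So (\ref{bound}) shows that $\chi_y$ vanishes on the right ideal
generated by the $e_{c+i}$ with $i\ne p-k$ and the $e_{c+p-k}^{\ell_c+1}$. The
codimension of this ideal is the dimension of the irreducible module of highest
weight $(\ell_c\omega_{p-k})_c$, which is $n(d)$. Hence
\begin{equation}\label{upper}
\dim K(d)\le(p-1)\,n(d).
\end{equation}

{\em String parameters.} List the operators $\partial_a$ in the following order.
Take the $c\in\Gamma$ in turn. For each $c$, run through the stages
$j=p-1,\dots,1$, and in stage $j$ list
$\partial_{c+j},\partial_{c+j+1},\dots,\partial_{c+p-1}$. For an exponent vector
$\mathbf n$, let $\partial^{(\mathbf n)}$ apply the corresponding divided powers in
this order. For $0\ne y\in K$, let $\nu(y)$ be the lexicographically largest
$\mathbf n$ with $\partial^{(\mathbf n)}y\ne0$, and put
$\tp(y)=\partial^{(\nu(y))}y$.

By the Leibniz rule, $\nu$ is additive and $\tp$ is multiplicative on tensor
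products of modules. By Lemma \ref{eps}, if $W$ is irreducible then $\tp[W]$ is the
class of an irrep, and $W$ is determined by $\nu[W]$ and $\tp[W]$.

{\em Degree one.} Let $d=z+c^p-c$. If an irrep has $m_a>m_{a+1}$, the right side of
(\ref{liouville}) has a pole at $u=-a$, so the irrep is not killed by $D_a$.
Suppose its weight is the indicator function of $c+I$, where
$I\subset\{1,\dots,p\}$. Then for $1\le i<p$ the functor $D_{c+i}$ gives an irrep
if $i\in I$ and $i+1\notin I$, and gives zero otherwise.

Starting from $J_{c+k}$, for which $I=\{1,\dots,k\}$, we thus obtain an irrep $E_I$
for every column $I$. Its top is a vacuum $L_s\x J_c$. The same functors carry the
irrep $L_s\x J_{c+k}$ to $L_s\x L_s\x J_c$, which must then be irreducible. So
$L_s$ is invertible, and after a change of parity $\tp[E_I]=[J_c]$.

For $E_I$, stage $j$ does nothing if $j\notin I$. If $j$ is the entry in row $s$ of
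$I$, stage $j$ moves it to $p-k+s$.

{\em Labels.} Let $E_\tau$ be the tensor product of the $E_I$ over the columns of
$\tau$. In $\nu(\tau):=\nu[E_\tau]$, the exponent of $\partial_{c+i}$ in stage $j$
is the number of entries $j$ of $\tau_c$ in the rows $s>i-p+k$. The entries in row
$s$ are at most $p-k+s$, so these numbers and $\ell_c$ determine $\tau_c$. They are
also additive under multiplication of tableaux.

Let $y=\sum y_\tau[E_\tau]\ne0$, where $d(\tau)=d$ and the $y_\tau$ are
combinations of the $[L_j]$. Among the $\tau$ with $y_\tau\neq0$, take the one with
the largest $\nu(\tau)$. Then $\nu(y)=\nu(\tau)$ and
$\tp(y)=y_\tau\prod_c[J_c]^{\ell_c}$. The same calculation shows that the classes
$[L_j\x E_\tau]$ are linearly independent, so by (\ref{upper}) they are a basis of
$K(d)$. Consequently every irrep has $\nu=\nu(\tau)$ and top
$[L_j]\prod_c[J_c]^{\ell_c}$ for a unique pair $(j,\tau)$. The pair determines the
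irrep, and by counting every pair occurs.

Let $L(\tau)$ be the irrep with label $(1,\tau)$. It is a composition factor of
$E_\tau$. The module $L_j\x L(\tau)$ contains the irrep with label $(j,\tau)$ once,
and its other composition factors have smaller $\nu$. If $W$ is an irreducible
submodule or quotient of it, then by adjunction $L(\tau)$ occurs in $L_j\x W$, so
$\nu[W]\ge\nu(\tau)$. The socle and the head are therefore both the factor of
multiplicity one, and $L_j\x L(\tau)$ is irreducible.

Finally, $J_a$ has the weight of the column $I_a$, and its top is invertible by the
argument used for $E_I$. Additivity of $\nu$ gives the last assertion.\qed

\subsection{Highest weight irreps}

Now let $X$ be arbitrary. Give $T_{ij}$ the degree $i-j$. If $S$ is diagonal, this
makes $A(S)$ a graded algebra.

\begin{theorem}\label{diagonal}
Let $S=\mathrm{diag}(d_1,\dots,d_r)$ with $d_i\in F[z]$ monic. For each tuple
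$\tau=(\tau_1,\dots,\tau_r)$ of $k_i$-tableaux with $d(\tau_i)=d_i$, there is a
graded irreducible polynomial module $L(\tau)$ whose component of highest degree is
$L(\tau_1)\x\dots\x L(\tau_r)$, with $T_{ii}$ acting on the $i$-th factor. The
modules $L_j\x L(\tau)$ form a complete list, without repetition, of the irreps
with $p$-character $S$.
\end{theorem}

We need a standard lemma (compare \cite{HN}).

\begin{lemma}\label{graded}
Let $A$ be a $\mathbb Z$-graded algebra of finite length in $\Ver$, and put
$\bar A=A_0/\sum_{n>0}A_{-n}A_n$. Then $W\mapsto W/A_{<0}W$ is a bijection from the
irreps of $A$ to those of $\bar A$. The irrep $W(\mathcal M)$ corresponding to
$\mathcal M$ is graded, with highest component $\mathcal M$. If $L_j\x\mathcal M$
is irreducible, then $W(L_j\x\mathcal M)=L_j\x W(\mathcal M)$.
\end{lemma}

\pf Both $A_{>0}$ and $A_{<0}$ are nilpotent. So an irrep contains an irreducible
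$\bar A$-module $\mathcal M$ killed by $A_{>0}$, and is a quotient of
$\Delta=A\x_{A_{\ge0}}\mathcal M$. Here $\Delta_0=\mathcal M$ and
$\Delta_{<0}=A_{<0}\Delta$. A submodule $N$ not contained in $\Delta_{<0}$ projects
onto $\Delta_0$. Then $N+A_{<0}\Delta=\Delta$, and $N=\Delta$ by nilpotence.

Thus $\Delta$ has a unique maximal submodule, namely the largest one contained in
$\Delta_{<0}$, and this is graded. The quotient $W(\mathcal M)$ is generated by
$\mathcal M$, and $\mathcal M$ is its largest subobject killed by $A_{>0}$. These
two properties pass to $L_j\x W(\mathcal M)$, and force it to be irreducible when
$L_j\x\mathcal M$ is.\qed

\noindent{\em Proof of Theorem \ref{diagonal}}: Take $A=A(S)$. Order products so
that the blocks of negative degree come first and those of positive degree come
last. By Theorem \ref{pchar}, $\bar A$ is generated by the diagonal blocks. For
$i>j$, relation (\ref{RTT}) expresses the commutator of $T_{ii}$ and $T_{jj}$
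through products of $T_{ji}$ and $T_{ij}$ with $T_{ij}$ on the right. So different
diagonal blocks commute in $\bar A$.

Let $\mathcal M$ be an irrep of $\bar A$. An irreducible submodule for $T_{11}$ is
monic, because $d_1$ is, and so has the form $L_j\x L(\tau_1)$. By Theorem
\ref{simple}, $Z\mapsto Z\x L(\tau_1)$ is an equivalence from $\Ver$ onto a full
subcategory closed under subquotients. The largest $T_{11}$-submodule of
$\mathcal M$ lying in this subcategory is stable under the other diagonal blocks.
So $\mathcal M=Z\x L(\tau_1)$, and the other blocks act on $Z$. Continuing, we find
\[
\mathcal M\cong L_j\x L(\tau_1)\x\dots\x L(\tau_r).
\]
The same equivalences show that all these products are irreducible and pairwise
non-isomorphic. By Lemma \ref{graded}, it remains to show that each product with
$j=1$ is an $\bar A$-module.

Fix $i$, and let $e\in\E$ be the projection onto $V_i$. For $T(u)=ue+C$, relation
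(\ref{RTT}) reads
\[
[C_1,C_2]=P_{12}(C_1e_2-e_1C_2).
\]
It says that $C$ is an action of $\g$ with the commutator bracket of the
associative product $x\circ y=xey$. The PBW theorem holds for the commutator Lie
algebra of any associative algebra in $\Ver$ \cite{Etingof}.

Let $E$ be a monic module of degree one for $V_i$. Let $\g_{\ge0}$ act on $E$ so
that $T_{ii}$ is the given operator, $T_{jj}=1$ for $j\ne i$, and $\g_{>0}$ acts by
zero. The induced module is $\Sym(\g_{<0})\x E$. The trivial summands of $\g_{<0}$
are spanned by matrix units $x$ with $x\circ x=0$. So $(\mathrm{ad}\,x)^p=0$, and
$x^p$ is central of negative degree. Dividing by the $x^p$, we obtain a graded
module of finite length with highest component $E$.

The highest component of a tensor product of graded modules is the product of the
highest components, and each $T_{ii}$ acts on it by the product of the two
operators. By Theorem \ref{simple}, some tensor product of the modules just
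constructed has $\mathcal M=L(\tau_1)\x\dots\x L(\tau_r)$ as a composition factor
of its highest component. Some factor of a graded composition series then has
highest component $\mathcal M$. On this factor the $S_{ij}$ with $i\ne j$ vanish,
being endomorphisms of nonzero degree, and $S_{ii}=d_i$. So it is an
$A(S)$-module, as required.\qed

\subsection{Classification of all irreps}

Let $S\in\E[z]$ have nonzero determinant. Choose units $g,h$ of $\E[z]$ such that
\[
gSh=\mathrm{diag}(d_1,\dots,d_r)
\]
is in Smith normal form on each isotypic component, with the $d_i$ monic. Use the
same pair $(g,h)$ for matrices which differ by a ratio of monic scalar polynomials.
We call the $d_i$ the invariant factors of $S$. A tuple $\tau$ of $k_i$-tableaux is
called {\em coprime} if there is no $a\in F$ such that every $\tau_i$ is divisible
by the column $I_a$ of height $k_i$.

\begin{theorem}\label{main}
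Let $X$ be any nonzero object of $\Ver$.\\
1). Let $S\in\E[z]$ have nonzero determinant. The irreducible polynomial modules
with $p$-character $S$ are, without repetition, modules $L_j\x L(S;\tau)$, where
$1\le j\le p-1$ and $\tau=(\tau_1,\dots,\tau_r)$ runs over the tuples of
$k_i$-tableaux with $d(\tau_i)=d_i$.\\
2). The finite dimensional irreps of $Y(X)$ are classified by the quadruples
$(j,f,S,\tau)$ in which
\begin{itemize}
\item $1\le j\le p-1$ and $f\in1+u^{-1}F[[u^{-1}]]$;
\item $S\in\E[z]$ is monic, of any degree $\ell$;
\item $\tau$ is a coprime tuple of $k_i$-tableaux whose $d(\tau_i)$ are the
invariant factors of $S$.
\end{itemize}
The corresponding irrep is $L_j\x L(S;\tau)$, with $T(u)$ multiplied by
$f(u)u^{-\ell}$.
\end{theorem}

The proof uses the following existence statement.

\begin{lemma}\label{exist}
Every element of $\E[z]$ is the $p$-character of an irreducible polynomial module.
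\end{lemma}

\pf The set of $p$-characters is closed under products, by Theorem \ref{pchar}. It
contains $\E$, since $(\one,C)$ is a module for each $C\in\E$. By Theorem
\ref{diagonal} it contains $z+\chi$ for diagonal $\chi$, and hence for all
diagonalizable $\chi$. So it contains the products $C(z+\chi_1)\cdots(z+\chi_\ell)$
with diagonalizable $\chi_s$.

These products are dense among the polynomials of degree at most $\ell$. Indeed,
the differential of the multiplication map is bijective where $C=1$ and the
$\chi_s$ are distinct scalars. On the other hand, the $p$-characters of degree at
most $\ell$ form the support of $A_\ell$ over a central subalgebra over which it is
finite. This support is closed.\qed

\noindent{\em Proof of Theorem \ref{main}}: 1). For each unit $g$ of $\E[z]$ choose
an irrep $C_g$ with $p$-character $g$. By Theorem \ref{diagonal}, the irreps with
$p$-character $1$ are the $L_j$ with $T=1$. So $C_g\x C_{g^{-1}}$ has the same
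class in the Grothendieck ring as a nonzero object of $\Ver$. Define exact functors
\[
\alpha W=C_g\x W\x C_h,\qquad \beta W=C_{g^{-1}}\x W\x C_{h^{-1}} .
\]
They exchange the $p$-characters $S$ and $gSh$. There are nonzero objects $Z,Z'$
of $\Ver$ such that, for all $W$,
\begin{equation}\label{dress}
[\beta\alpha W]=[Z\x W],\qquad[\alpha\beta W]=[Z'\x W].
\end{equation}

Let $\Sigma_\tau$ be the set of composition factors of the modules
$\beta(L_j\x L(\tau))$, $1\le j\le p-1$, with $L(\tau)$ as in Theorem
\ref{diagonal} for $gSh$. It is nonempty, and it is closed under taking composition
factors of tensor products with objects of $\Ver$. If $W\in\Sigma_\tau$, then by
(\ref{dress}) all composition factors of $\alpha W$ have the form $L_j\x L(\tau)$.
So the sets $\Sigma_\tau$ are disjoint. Any irrep $W$ with $p$-character $S$ occurs
in $Z^*\x Z\x W$, hence in $\beta(Z^*\x\alpha W)$, and so lies in some
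$\Sigma_\tau$. It remains to describe each $\Sigma_\tau$.

Let $W,W'\in\Sigma_\tau$. Every $L_j\x L(\tau)$ occurs in $Z''\x\alpha W$ for a
suitable object $Z''$. Applying $\beta$, we see that $W'$ occurs in
$Z''\x Z\x W$. Tensoring with a nonzero object does not change annihilators, so all
members of $\Sigma_\tau$ have the same annihilator in $A(S)$. Let $B$ be the
quotient by it. As $B$ embeds in $W\x W^*$, the irreps of $B$ are exactly the
members of $\Sigma_\tau$. They are all faithful, so $B$ is a simple algebra. A
simple algebra in a finite tensor category is exact \cite[Theorem 7.1]{CSZ}. Since
$\Ver$ is semisimple, this means that all $B$-modules are semisimple.

Tensoring with the self dual object $L_2$ therefore defines a connected undirected
graph on $\Sigma_\tau$, with loops allowed. The Frobenius--Perron dimensions form a
positive eigenvector of its adjacency matrix, with eigenvalue $2\cos(\pi/p)$. As
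$p$ is odd, the graph is either the Dynkin diagram $A_{p-1}$ or the tadpole with
$(p-1)/2$ vertices (see \cite{EO}).

The tadpole has no nontrivial automorphism, so in that case $\Pi\x W\cong W$. To
exclude this, grade $A(S)$ by giving $T_{ij}$ the degree $k_i-k_j$. The component
of degree zero lies in $\Ver^+$. By Lemma \ref{graded}, $W/A_{<0}W$ is irreducible
over this component, and so lies either in $\Ver^+$ or in $\Pi\x\Ver^+$. Hence
$\Pi\x W\not\cong W$.

The graph is thus $A_{p-1}$. Let $L(S;\tau)$ be one of its two ends. By the fusion
rule for $L_2$, its vertices are the modules $L_j\x L(S;\tau)$.

2). By Theorem \ref{pchar}, an irreducible polynomial module is monic exactly when
its $p$-character is. In view of Lemma \ref{rational}, we need only decide when
$T(u)$ is divisible by $u+a$, that is, when the irrep has the form $J_a\x W$.

The functor $\alpha$ commutes with tensoring by $J_a$. So Theorems \ref{simple} and
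\ref{diagonal} give, up to parity,
\[
J_a\x L(S';\tau')\cong L\big((z+a^p-a)S';\,I_a\tau'_1,\dots,I_a\tau'_r\big).
\]
Conversely, if $I_a$ divides every $\tau_i$, then $z+a^p-a$ divides every invariant
factor of $S$, and hence divides $S$. So $L(S;\tau)$ is of the displayed form. Thus
$T(u)$ has no scalar factor exactly when $\tau$ is coprime.\qed

\section{The Super Yangian $Y(gl(M|N))$}

Let $X=F^{M|N}$. A {\em maximal vector} of weight
$(\lambda_1(u),\dots,\lambda_{M+N}(u))$ is a nonzero homogeneous vector killed by
the $T_{ij}(u)$ with $i>j$, on which $T_{aa}(u)$ acts by $\lambda_a(u)$. This agrees
with \cite{Zhang} up to the signs of the odd components. Put
$\Nm(\lambda)=\prod_{s\in\Fp}\lambda(u+s)$.

\begin{theorem}\label{super}
Let $F$ be algebraically closed of characteristic $p>2$.\\
1). Up to parity, the finite dimensional irreps of $Y(gl(M|N))$ are classified by
the data $(f;S^+,S^-;\mu_1,\dots,\mu_{M+N})$, where
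\begin{itemize}
\item $f\in1+u^{-1}F[[u^{-1}]]$;
\item $S^+$ and $S^-$ are monic matrix polynomials in $u^p-u$ of the same degree,
of sizes $M$ and $N$;
\item the $\mu_a$ are monic polynomials in $u$ without a common root, and
$\Nm(\mu_1),\dots,\Nm(\mu_{M+N})$ are the invariant factors of $S^+$ followed by
those of $S^-$.
\end{itemize}
2). For any ordering of the even and odd basis vectors, a tuple of series
$\lambda_a\in1+u^{-1}F[[u^{-1}]]$ is the weight of a maximal vector in a finite
dimensional irrep if and only if all the ratios $\lambda_a/\lambda_{a+1}$ are
rational.\\
3). The irreps for which $S^+\oplus S^-$ is a scalar are determined, up to parity,
by their highest weights. These weights are the tuples for which there are monic
polynomials $P_a$ with
\[
\frac{\lambda_a(u)}{\lambda_{a+1}(u)}=\frac{P_a(u+1)}{P_a(u)},\qquad 1\le a<M+N .
\]
\end{theorem}

\pf The algebra $Y(X)$ is a super vector space. So every module in $\Ver$ is a
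direct sum of submodules $L_j\x W_j$, with $j$ odd and $W_j$ a supermodule. Since
$L_j\x L(S;\tau)$ is irreducible for all $j$, the module $L(S;\tau)$ is a
supermodule. The irreducible supermodules are therefore those with $j=1$ or
$j=p-1$.

For $k=1$ or $p-1$, every column is some $I_a$, and the $I_a$ generate the monoid
of $k$-tableaux freely. So a tableau amounts to a monic polynomial $\mu(u)$. Its
module is $(\one,\mu(u))$ up to parity, and $d(\tau)=\Nm(\mu)$. Part 1) is now
Theorem \ref{main}.

In 2), necessity follows from Lemma \ref{rational}. For sufficiency, multiply all
the $\lambda_a$ by one Laurent series so that they become monic polynomials of a
common degree, and apply Theorem \ref{diagonal}.

In 3), Theorem \ref{diagonal} shows that the irreps in question correspond to the
weights with rational ratios satisfying $\Nm(\lambda_a/\lambda_{a+1})=1$. By
Hilbert's Theorem 90 for $F(u)/F(z)$, this says that the ratio is
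$P_a(u+1)/P_a(u)$ with $P_a$ rational. Multiplying $P_a$ by an element of $F(z)$
makes it a monic polynomial.\qed

Thus Drinfeld polynomials describe exactly the irreps with scalar $p$-character,
and in contrast with characteristic zero the odd node then obeys the same condition
as the even ones. For a diagonal $p$-character, the labels of Theorem
\ref{diagonal} are highest weights. For other $p$-characters, the labels of Theorem
\ref{main} are defined using the pair $(g,h)$, and we have not examined whether
they depend on this choice.

\begin{thebibliography}{99}
\small
\bibitem{BFLMS} V. Bazhanov, R. Frassek, T. {\L}ukowski, C. Meneghelli and
M. Staudacher, Baxter $Q$-operators and representations of Yangians,
Nucl. Phys. B 850 (2011).
\bibitem{BK} J. Brundan and A. Kleshchev, Representations of shifted Yangians and
finite $W$-algebras, Mem. Amer. Math. Soc. 196 (2008).
\bibitem{BT} J. Brundan and L. Topley, The $p$-centre of Yangians and shifted
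Yangians, Mosc. Math. J. 18 (2018).
\bibitem{CHW} H. Chang, R. Hou and H. Wu, Representations of the modular shifted
super Yangian $Y_{1|1}(\sigma)$, arXiv:2603.03766.
\bibitem{CH} H. Chang and H. Hu, The center of the modular super Yangian
$Y_{m|n}$, arXiv:2203.06687.
\bibitem{CHH} H. Chang, H. Hu and Y. Hu, Integral forms for Yangians of classical
type, arXiv:2610.05988.
\bibitem{CHT} H. Chang, J. Hu and L. Topley, Modular representations of the
Yangian $Y_2$, arXiv:2403.18727.
\bibitem{CDFL} W. Chang, B. Duan, C. Fraser and J.-R. Li, Quantum affine algebras
and Grassmannians, Math. Z. 296 (2020).
\bibitem{CW} S.-J. Cheng and W. Wang, Simple character formulas for finite
$W$-superalgebras of type $A$, arXiv:2603.01373.
\bibitem{CEO} K. Coulembier, P. Etingof and V. Ostrik, On Frobenius exact
symmetric tensor categories, Ann. of Math. 197 (2023).
\bibitem{CSZ} K. Coulembier, M. Stroi\'nski and T. Zorman, Simple algebras and
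exact module categories, arXiv:2501.06629.
\bibitem{Drinfeld} V. G. Drinfeld, Degenerate affine Hecke algebras and Yangians,
Funct. Anal. Appl. 20 (1986).
\bibitem{Etingof} P. Etingof, Koszul duality and the PBW theorem in symmetric
tensor categories in positive characteristic, Adv. Math. 327 (2018),
arXiv:1603.08133.
\bibitem{EO} P. Etingof and V. Ostrik, Module categories over representations of
$SL_q(2)$ and graphs, Math. Res. Lett. 11 (2004).
\bibitem{GV} I. Grojnowski and M. Vazirani, Strong multiplicity one theorems for
affine Hecke algebras of type A, Transform. Groups 6 (2001).
\bibitem{HN} R. Holmes and D. Nakano, Brauer-type reciprocity for a class of
graded associative algebras, J. Algebra 144 (1991).
\bibitem{Kalinov} D. Kalinov, Finite-dimensional representations of Yangians in
complex rank, arXiv:1805.11639.
\bibitem{Kleshchev} A. Kleshchev, {\em Linear and Projective Representations of
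Symmetric Groups}, Cambridge University Press, 2005, Part I.
\bibitem{Littelmann} P. Littelmann, Cones, crystals, and patterns, Transform.
Groups 3 (1998).
\bibitem{LP} K. Lu and Y.-N. Peng, Representations of shifted super Yangians and
finite $W$-superalgebras of type A, arXiv:2603.07541.
\bibitem{Molev} A. I. Molev, Odd reflections in the Yangian associated with
$gl(m|n)$, arXiv:2109.09462.
\bibitem{Nazarov} M. Nazarov, Quantum Berezinian and the classical Capelli
identity, Lett. Math. Phys. 21 (1991).
\bibitem{Ostrik} V. Ostrik, On symmetric fusion categories in positive
characteristic, Selecta Math. 26 (2020).
\bibitem{Utiralova} A. Utiralova, The highest weight theory for representations of
general linear groups in the Verlinde categories in positive characteristic,
arXiv:2501.15778.
\bibitem{Venkatesh} S. Venkatesh, Representations of general linear groups in the
Verlinde category, arXiv:2203.03158.
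\bibitem{Zhang} R. B. Zhang, The $gl(M|N)$ super Yangian and its finite
dimensional representations, Lett. Math. Phys. 37 (1996).
\end{thebibliography}

\end{document}
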